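\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dmax}{\mathscr{D}_{\max}}
\newcommand{\Dnl}{\mathscr{D}_{\mathrm{nl}}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
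\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp well-posedness of 2D NLSE with concentrated nonlinearities]{Sharp well-posedness of the two-dimensional Schr\"odinger equation with concentrated nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation in the plane with power nonlinearities concentrated at finitely many points. For any number of points, any powers and any signs, we prove local well-posedness in the whole energy space and in the nonlinear operator domain. We then determine for which $s<1$ the problem is well-posed in $H^s(\R^2)$. If all the interactions are defocusing, it is globally well-posed for $0\leq s<1$ and ill-posed for $s<0$. If one of them is focusing, it is ill-posed for every $s<1$: each datum in a dense set generates two different solutions, both limits of finite energy solutions.
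\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

A wave which propagates freely except at a few small defects, where the medium responds nonlinearly, is often modelled by the nonlinear Schr\"odinger (NLS) equation with \emph{concentrated nonlinearity},
\begin{equation}\label{eq:formal}
 i\partial_t\psi_t=-\Delta\psi_t+\sum_{j=1}^N\beta_j|\psi_t|^{2\sigma_j}\psi_t\,\delta_{y_j}.
\end{equation}
We refer to the review \cite{Te} for its uses in solid state physics, optics and the theory of condensates. In dimension two \eqref{eq:formal} is only formal: $\psi_t$ has logarithmic singularities at the points $y_j$, and the nonlinearity acts on their coefficients, the \emph{charges}.

In dimensions one and three the Cauchy problem is locally well-posed in the energy space \cite{AT,ADFT}, and strong solutions are available (see \cite{CFNT,Te}). The one-dimensional cubic defocusing equation is also globally well-posed in $L^2$ \cite{HKV}. In dimension two the reference result is due to Carlone, Correggi and Tentarelli \cite{CCT}. They prove local existence and uniqueness of weak solutions, the conservation laws and global existence in the defocusing case, under three assumptions: $N=1$; $\sigma\geq\frac12$; and the regular part $\phi$ of the datum, besides being in $H^1$, satisfies $(1+|p|^\epsilon)\widehat\phi\in L^1(\R^2)$ for some $\epsilon>0$. Under the same assumptions, with $\phi$ a Schwartz function, blow-up in the focusing case is proved in \cite{ACCT}. To our knowledge none of these restrictions has been lifted. The case $N>1$ and the existence of strong solutions are both recorded as open in \cite{Te}.

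Here we remove the three assumptions and construct strong solutions. We also find the exact range of Sobolev spaces below the energy space in which the problem is well-posed.

\subsection{The model}

Throughout the paper $y_1,\dots,y_N\in\R^2$ are distinct, $\beta_j\in\R\setminus\{0\}$, $\sigma_j>0$, and
\[
 g(q):=\big(\beta_j|q_j|^{2\sigma_j}q_j\big)_{j=1}^N,\qquad W(q):=\sum_{j=1}^N\frac{\beta_j}{\sigma_j+1}|q_j|^{2\sigma_j+2},\qquad q\in\C^N.
\]
The map $g$ is $C^1$ in the real sense. We call the problem \emph{defocusing} if $\beta_j>0$ for all $j$, and \emph{focusing} otherwise. We write $\zeta^*q=\sum_j\overline{\zeta_j}q_j$ and $v(Y)=(v(y_j))_j$. The scalar product of $L^2$ is antilinear in the first entry.

For $\la\in\C\setminus(-\infty,0]$ let $R_\la=(-\Delta+\la)^{-1}$, let $G_\la(x)=\frac1{2\pi}K_0(\sqrt\la|x|)$ be its kernel, and set $\G_\la q=\sum_jq_jG_\la(\cdot-y_j)$. With $\gamma$ the Euler constant, define the matrix
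\[
 M_{jj}(\la):=\frac1{2\pi}\Big(\log\frac{\sqrt\la}2+\gamma\Big),\qquad M_{jk}(\la):=-G_\la(y_j-y_k)\quad(j\neq k).
\]
The \emph{energy space} is
\[
 V:=\big\{\psi=\phi_\la+\G_\la q \ \big|\ \phi_\la\in H^1(\R^2),\ q\in\C^N\big\},
\]
and $Q\psi:=q$ is the charge of $\psi$. On $V$ we consider, for $\la>0$, the Hermitian form
\[
 \F[\chi,\psi]:=\langle\nabla\chi_\la,\nabla\phi_\la\rangle+\la\langle\chi_\la,\phi_\la\rangle-\la\langle\chi,\psi\rangle+(Q\chi)^*M(\la)Q\psi,
\]
where $\chi_\la$ is the regular part of $\chi$. Let $\Dmax$ be the subspace of $V$ where $\phi_\la\in H^2(\R^2)$, with norm $\|\phi_1\|_{H^2}+|q|$. On it we set
\[
 A\psi:=-\Delta\phi_\la-\la\G_\la q,\qquad B\psi:=\phi_\la(Y)-M(\la)q.
\]
The objects $V,\Dmax,Q,\F,A,B$ do not depend on $\la$. For $\alpha$ a real diagonal matrix, the restriction $H_\alpha$ of $A$ to $\{B\psi=\alpha Q\psi\}$ is the self-adjoint point interaction Hamiltonian \cite{Al,DFT}. An integration by parts gives
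\begin{equation}\label{eq:green}
 \F[\chi,\psi]=\langle A\chi,\psi\rangle-(B\chi)^*Q\psi,\qquad\chi\in\Dmax,\ \psi\in V.
\end{equation}
We fix $\la_0>0$ with $M(\la_0)\geq1$ and give $V$ the Hilbert norm $\|\psi\|_V^2:=\F[\psi,\psi]+\la_0\|\psi\|_2^2$. Then $|Q\psi|\leq\|\psi\|_V$, and $H^1\subset V\subset H^s$ for every $s<1$. The energy is
\[
 E(\psi):=\F[\psi,\psi]+W(Q\psi).
\]

We use three notions of solution on an interval $[0,T]$.
\begin{enumerate}[(a)]
\item A \emph{strong solution} is a map $\psi\in C([0,T];\Dmax)\cap C^1([0,T];L^2)$ with $i\partial_t\psi_t=A\psi_t$ and with values in
\[
 \Dnl:=\{\psi\in\Dmax\mid B\psi=g(Q\psi)\}.
\]
\item A \emph{weak solution} is a weakly continuous map $\psi:[0,T]\to V$ such that, with $q(t)=Q\psi_t$,
\begin{equation}\label{eq:weak}
 i\frac{\dd}{\dd t}\langle\chi,\psi_t\rangle=\F[\chi,\psi_t]+(Q\chi)^*g(q(t)),\qquad\forall\chi\in V.
\end{equation}
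For $N=1$ this is the equation studied in \cite{CCT}.
\item An \emph{$L^2$-solution} is a map $\psi\in C([0,T];L^2)$ for which there is $q$ with $q,g(q)\in L^1(0,T)$ such that, with $h=g(q)$ and in the sense of distributions on $(0,T)$,
\begin{equation}\label{eq:veryweak}
 i\frac{\dd}{\dd t}\langle\chi,\psi_t\rangle=\langle A\chi,\psi_t\rangle-(B\chi)^*q(t)+(Q\chi)^*h(t),\qquad\forall\chi\in\Dmax.
\end{equation}
\end{enumerate}
Taking $\chi\in H^2$ in \eqref{eq:veryweak} gives $i\partial_t\psi+\Delta\psi=-\sum_jq_j\delta_{y_j}$, so the charge $q$ is determined by $\psi$. By \eqref{eq:green}, strong solutions are weak solutions, and weak solutions are $L^2$-solutions (see \eqref{eq:holder} for the continuity in $L^2$). Complex conjugation reverses time, so we state all results for $t\geq0$.

\subsection{Main results}

\subsubsection{Well-posedness in the energy space and in the operator domain}

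The first two results hold for any $N$, any $\sigma_j>0$ and any signs of the $\beta_j$.

\begin{teo}[Weak solutions]\label{teo:weak}
Every $\psi_0\in V$ generates a unique maximal weak solution $\psi$, defined on an interval $[0,T_*)$. Moreover:
\begin{enumerate}[(i)]
\item $\psi\in C([0,T_*);V)$, and $T_*$ is bounded away from zero on bounded subsets of $V$;
\item the mass $\|\psi_t\|_2$ and the energy $E(\psi_t)$ are conserved;
\item either $T_*=\infty$ or $|q(t)|\to\infty$ as $t\to T_*$, and in the defocusing case $T_*=\infty$;
\item if $\psi_0^n\to\psi_0$ in $V$ and $T<T_*$, then $\psi^n$ is defined on $[0,T]$ for large $n$, and $\psi^n\to\psi$ in $C([0,T];V)$.
\end{enumerate}
\end{teo}

\begin{teo}[Strong solutions]\label{teo:strong}
If $\psi_0\in\Dnl$, then for every $T<T_*$ the weak solution is a strong solution on $[0,T]$, and $q\in H^1(0,T)$. If $\psi^n_0\in\Dnl$ and $\psi_0^n\to\psi_0$ in $\Dmax$, then $\psi^n\to\psi$ in $C([0,T];\Dmax)$.
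\end{teo}

\begin{rem}[Comparison with the Volterra approach]
In \cite{CCT} the charge is found by a contraction argument in $C\cap H^{1/2}$, based on the integrability of the kernel of a Volterra equation. Here the charge equation is used only to estimate differences of solutions in $L^2$. Its symbol grows like a logarithm, which is enough to absorb any Lipschitz nonlinearity. The terms coupling different points have non-integrable kernels, but they are bounded on $L^2$.
\end{rem}

\subsubsection{Well-posedness and ill-posedness below the energy space}

In the defocusing case no regularity is needed, however large the powers are.

\begin{teo}[Defocusing case, $0\leq s<1$]\label{teo:L2}
In the defocusing case every $\psi_0\in L^2(\R^2)$ generates a global $L^2$-solution $S(t)\psi_0$. It conserves the mass, and it is the only $L^2$-solution with datum $\psi_0$ on any interval $[0,T]$. There are constants $C,\mu$, depending only on $y_1,\dots,y_N$, such that
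\begin{equation}\label{eq:lip}
 \|S(t)\psi_0-S(t)\psi_0'\|_2\leq Ce^{\mu t}\|\psi_0-\psi_0'\|_2,\qquad\forall\psi_0,\psi_0'\in L^2(\R^2).
\end{equation}
For every $0\leq s<1$ and $T>0$, the map $\psi_0\mapsto S(\cdot)\psi_0$ is continuous from $H^s$ to $C([0,T];H^s)$.
\end{teo}

Below $L^2$ an arbitrarily small perturbation can switch the interactions off. Let $U_0(t)=e^{it\Delta}$.

\begin{teo}[Defocusing case, $s<0$]\label{teo:neg}
In the defocusing case, let $s<0$, $T>0$ and $\psi_0\in H^s$. Then there are $\psi_0^n\in H^1$ such that $\psi_0^n\to\psi_0$ in $H^s$ and $S(\cdot)\psi_0^n\to U_0(\cdot)\psi_0$ in $C([0,T];H^s)$.
\end{teo}

In the focusing case uniqueness fails in every Sobolev space below the energy space.

\begin{teo}[Focusing case, $s<1$]\label{teo:foc}
In the focusing case there is a set $\mathcal N\subset\bigcap_{s<1}H^s$, dense in $H^s$ for every $s<1$, with the following property. For each $\psi_0\in\mathcal N$ there are $T>0$ and two $L^2$-solutions $\psi^+,\psi^-$ on $[0,T]$ with datum $\psi_0$ such that:
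\begin{enumerate}[(i)]
\item $\psi^+$ and $\psi^-$ do not coincide on any interval $[0,T']$ with $0<T'\leq T$;
\item each of them is the limit, in $C([0,T];H^s)$ for every $s<1$, of a sequence of weak solutions with data in $H^1$. In particular both conserve the mass.
\end{enumerate}
\end{teo}

\begin{cor}[Sharp range]\label{cor:sharp}
Let $s<1$. The following are equivalent:
\begin{enumerate}[(i)]
\item the problem is defocusing and $s\geq0$;
\item there are a nonempty open set $\mathcal O\subset H^s$, a time $T>0$ and continuous maps $\Phi_t:\mathcal O\to\mathcal S'(\R^2)$, $0\leq t\leq T$, such that $\Phi_t(\psi_0)$ is the weak solution at time $t$ whenever $\psi_0\in\mathcal O\cap H^1$ and $t<T_*$.
\end{enumerate}
\end{cor}

\begin{rem}[Mechanism of non-uniqueness]
For $N=1$, $\beta<0$ and small $t$, the charge equation resembles the algebraic equation
\[
 \Big(\frac{|\log t|}{4\pi}-|\beta||q|^{2\sigma}\Big)q=(U_0(t)\psi_0)(y).
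\]
This has a small root and a large one, and they give $\psi^-$ and $\psi^+$. The coexistence of a regular and a singular solution is reminiscent of the semilinear heat equation \cite{NS}. As in Vishik's work on the forced Euler equations \cite{Vi}, we choose the singular solution first and the source term afterwards. Here, however, there is no external force, and the source has to be the trace of a free wave.
\end{rem}

\begin{rem}[Scope]
The thresholds are sharp in the Sobolev scale. We do not study finer scales, such as the logarithmic spaces between $V$ and $\bigcap_{s<1}H^s$.
\end{rem}

\section{Proofs}\label{sec:proofs}

The section is organized as follows:
\begin{enumerate}[(i)]
\item Sect.~\ref{sec:prel} collects the linear estimates and an inequality for the operator $\log\partial_t$;
\item Sect.~\ref{sec:charge} derives the charge equation and the stability estimate;
\item Sects.~\ref{sec:local}--\ref{sec:L2} prove Theorems \ref{teo:weak}, \ref{teo:strong} and \ref{teo:L2};
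\item Sect.~\ref{sec:data} constructs initial data with a prescribed charge;
\item Sects.~\ref{sec:neg} and \ref{sec:foc} use them to prove Theorems \ref{teo:neg} and \ref{teo:foc} and Corollary \ref{cor:sharp}.
\end{enumerate}

\subsection{Preliminary results}\label{sec:prel}

The Fourier transform on $\R^2$ is unitary, $p^2=|p|^2$, and $\one_\pm$ is the indicator function of $\R^\pm$. Denote by $\langle\cdot\rangle(r)$ the average over the circle $|p|=r$. For $u$ defined on $\R^2$ and $v:\R\to\C^N$, set
\begin{align*}
 (\T u)_j(t)&:=(U_0(t)u)(y_j)=\frac12\int_0^\infty\dd\omega\,e^{-i\omega t}\big\langle e^{ip\cdot y_j}\widehat u\big\rangle(\sqrt\omega),\\
 \widehat{\E v}(p)&:=\frac i{2\pi}\sum_{j=1}^Ne^{-ip\cdot y_j}\int_\R\dd\tau\,e^{ip^2\tau}v_j(\tau).
\end{align*}
The change of variables $\omega=p^2$ and Plancherel's theorem give, for every $\nu\in\R$,
\begin{equation}\label{eq:TE}
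 \|\T u\|_{H^\nu(\R)}\leq C\|u\|_{H^{2\nu}(\R^2)},\qquad\|\E v\|_{H^{2\nu}(\R^2)}\leq C\|v\|_{H^\nu(\R)}.
\end{equation}
For $\nu=0$ this is a smoothing estimate in the sense of Kato \cite{K1}. We also use the following fact \cite{S}: for $|\nu|<\frac12$, multiplication by the indicator function of an interval is bounded on $H^\nu(\R)$, uniformly in the interval.

Functions on $(0,T)$ or $(0,\infty)$ are extended by zero. We write $\widetilde v(z)=\int_0^\infty\dd t\,e^{-zt}v(t)$ for the Laplace transform. We write $(\cdot,\cdot)_\mu$ and $\|\cdot\|_\mu$ for the scalar product and norm of $L^2_\mu:=L^2(\R^+,e^{-2\mu t}\dd t)$. For $\Re z>0$ and $\la=-iz$, the Laplace transform of $\one_+\T u$ is $-i(R_\la u)(Y)$. The resolvent identity gives
\begin{equation}\label{eq:res}
 (R_\la\G_{\la'}\zeta)(Y)=\frac{M(\la)-M(\la')}{\la-\la'}\,\zeta,\qquad\zeta\in\C^N.
\end{equation}

Let $\LL$ be the causal convolution operator with Laplace symbol $M(-iz)$, $\Re z>0$. It acts on distributions supported in $[0,\infty)$, and
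\[
 \LL=\frac1{4\pi}\log\partial_t+c_0-\K,\qquad c_0:=\frac{\gamma-\log2}{2\pi}-\frac i8.
\]
Here $\log\partial_t$ has symbol $\log z$, and $\K$ has the off-diagonal symbol $G_{-iz}(y_j-y_k)$, $j\neq k$. The classical formula
\[
 K_0(w)=\frac{e^{-w}}{\sqrt{2w}}\int_0^\infty\dd u\,e^{-u}u^{-1/2}\Big(1+\frac u{2w}\Big)^{-1/2}
\]
shows that
\begin{equation}\label{eq:off}
 |G_{-iz}(y_j-y_k)|\leq C|z|^{-1/4}\exp\big(-|y_j-y_k|\Re\sqrt{-iz}\big),\qquad\Re z>0.
\end{equation}
Hence, for $v$ supported in $[0,\infty)$ and a constant $K$ depending only on the points,
\begin{equation}\label{eq:K}
 \|\K v\|_\mu\leq K\|v\|_\mu\quad(\mu\geq1),\qquad\|\K v\|_{L^\infty(0,1)}\leq C\|v\|_{H^{1/3}(\R)}.
\end{equation}
The second bound follows from the Cauchy--Schwarz inequality on the line $\Re z=1$, since $\frac14+\frac13>\frac12$.

By \eqref{eq:off} we can fix $\mu_0\geq e$ such that $\Re\zeta^*M(-iz)\zeta\geq\frac1{8\pi}\log|z|\,|\zeta|^2$ for $\Re z=\mu_0$. Set
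\[
 \|v\|_\pm^2:=\frac1{2\pi}\int_\R\dd\xi\,\big(\log|\mu_0+i\xi|\big)^{\pm1}|\widetilde v(\mu_0+i\xi)|^2,
\]
so that $\|v\|_-\leq\|v\|_{\mu_0}\leq\|v\|_+$. If $w,h,f\in L^2_{\mu_0}$ and $\LL w+h=f$ on $\R$, then Plancherel's theorem gives
\begin{equation}\label{eq:coercive}
 \frac1{8\pi}\|w\|_+^2+\Re(w,h)_{\mu_0}\leq\Re(w,f)_{\mu_0}.
\end{equation}
A positivity argument of this kind is used in dimension one in \cite{HKV}.

The next lemma is a version of Kato's inequality \cite{K2}. It requires only integrability, and this is what gives uniqueness among all $L^2$-solutions.

\begin{lem}\label{lem:kato}
Let $w,r\in L^1(0,T;\C)$ satisfy $(\log\partial_t)w=r$ on $(-\infty,T)$. Assume that
\[
 \Re(\overline wr)\leq|w|\,(\Lambda|w|+k)\quad\text{a.e.},
\]
with $\Lambda\geq0$ and $0\leq k\in L^2(0,T)$. Then $w\in L^2(0,T)$, and $(\log\mu-\Lambda)\|w\|_\mu\leq\|k\|_\mu$ whenever $\log\mu>\Lambda$.
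\end{lem}

\begin{proof}
Put $v=e^{-\mu t}w$ and $\rho=e^{-\mu t}r-(\log\mu)v$. Then $\log(1+\partial_t/\mu)v=\rho$ on $(-\infty,T)$. Let $P_\ep$ be the convolution with the probability density $\one_+\mu^\ep t^{\ep-1}e^{-\mu t}/\Gamma(\ep)$, whose symbol is $(1+z/\mu)^{-\ep}$. Comparing symbols and using causality, we get on $(0,T)$
\[
 \frac{v-P_\ep v}\ep=\frac1\ep\int_0^\ep\dd\eta\,P_\eta\rho=:\rho+e_\ep.
\]
The densities have mean $\eta/\mu$, so they form an approximate identity, and $e_\ep\to0$ in $L^1(0,T)$. Multiply by $\overline v/|v|$ and take real parts. With $\kappa=\log\mu-\Lambda$, this gives
\[
 (\kappa+\ep^{-1})|v|-\ep^{-1}P_\ep|v|\leq e^{-\mu t}k+|e_\ep|,
\]
an inequality which is trivially true where $v=0$. By the Neumann series, $Z_\ep:=(\kappa+\ep^{-1}-\ep^{-1}P_\ep)^{-1}$ preserves positivity and has norm at most $1/\kappa$ on $L^1(0,T)$ and on $L^2(0,T)$. Hence
\[
 |v|\leq Z_\ep(e^{-\mu t}k)+Z_\ep|e_\ep|.
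\]
The last term tends to zero a.e.\ along a sequence $\ep\to0$, and Fatou's lemma concludes the proof.
\end{proof}

\subsection{The charge equation and the stability estimate}\label{sec:charge}

We call $(\psi,q,h)$ an \emph{admissible triple} on $[0,T]$ if $\psi\in C([0,T];L^2)$, $q,h\in L^1(0,T;\C^N)$ and \eqref{eq:veryweak} holds. This is a linear condition, and it is invariant under time translations.

\begin{lem}[Charge equation]\label{lem:charge}
Let $\psi\in C([0,T];L^2)$, $q,h\in L^1(0,T)$ and $f:=\one_+\T\psi_0$. The triple $(\psi,q,h)$ is admissible if and only if
\begin{align}
 \psi_t&=U_0(t)\big(\psi_0+\E(\one_{[0,t]}q)\big)&&\text{for }t\in[0,T],\label{eq:duhamel}\\
 \LL q+h&=f&&\text{on }(-\infty,T).\label{eq:charge}
\end{align}
In that case $\K q\in L^2(0,T)$.
\end{lem}

\begin{proof}
For $\chi\in H^2$, equation \eqref{eq:veryweak} reads $i\partial_t\psi=-\Delta\psi-\sum_jq_j\delta_{y_j}$ in $H^{-2}$. This is equivalent to \eqref{eq:duhamel}, which we assume from now on. Extend $\psi$ to $t>T$ by the same formula, that is, by the free evolution. Then $\psi$ is bounded and continuous in $L^2$, and with $\la=-iz$
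\begin{equation}\label{eq:lap}
 \widetilde\psi(z)=-iR_\la\psi_0+\G_\la\widetilde q(z).
\end{equation}

It remains to test with $\chi=G_1(\cdot-y_j)$, for which $A\chi=-\chi$ and $B\chi=-M(1)Q\chi$. Put $m(t)=(R_1\psi_t)(Y)$. These $N$ equations read $i\dot m+m-M(1)q=h$ on $(0,T)$. Since $m$ is continuous, they hold if and only if the distribution
\[
 h^\sharp:=i\partial_t(\one_+m)-im(0)\delta_0+\one_+m-M(1)q
\]
equals $h$ on $(-\infty,T)$. By \eqref{eq:lap}, \eqref{eq:res} and $(1-\la)R_1R_\la=R_\la-R_1$, its Laplace transform is
\[
 (1-\la)\widetilde m-im(0)-M(1)\widetilde q=-i(R_\la\psi_0)(Y)-M(\la)\widetilde q.
\]
Thus $h^\sharp=f-\LL q$, which proves the equivalence.

For the last claim take $z=1+i\xi$, so that $\la=\xi-i$. By \eqref{eq:lap} and Plancherel's theorem, $\int_\R\dd\xi\,\|\G_\la\widetilde q\|_2^2<\infty$. By \eqref{eq:res} and \eqref{eq:off},
\[
 \|\G_\la\zeta\|_2^2=\zeta^*\,\frac{M(\overline\la)-M(\la)}{2i}\,\zeta=\Big(\frac14+o(1)\Big)|\zeta|^2\qquad\text{as }\xi\to-\infty.
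\]
The function $\widetilde q(1+i\xi)$ is bounded, and we have just shown that it is square integrable on $\xi<0$. By \eqref{eq:off}, the symbol of $\K$ is bounded, and it is square integrable on $\xi>0$. Their product is therefore in $L^2(\R)$, which means that $e^{-t}\K q\in L^2(\R^+)$.
\end{proof}

The inverse of $\log\partial_t$ is the convolution with the Volterra function $\I(t)=\int_0^\infty\dd\nu\,t^{\nu-1}/\Gamma(\nu)$, whose Laplace transform is $1/\log z$. Hence \eqref{eq:charge} with $h=g(q)$ is equivalent to
\begin{equation}\label{eq:volterra}
 q=4\pi\,\I*\big(f+\K q-c_0q-g(q)\big),
\end{equation}
which is the form of the charge equation used in \cite{CCT}.

\begin{pro}[Stability]\label{pro:stab}
Let $(\psi,q,h)$ be admissible on $[0,T]$. Assume that
\[
 \Re(\overline{q_j}h_j)\geq-|q_j|\,(\Lambda|q_j|+k_j)\quad\text{a.e.},\qquad j=1,\dots,N,
\]
with $\Lambda\geq0$ and $0\leq k_j\in L^2(0,T)$. Then
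\[
 \sup_{t\leq T}\|\psi_t\|_2+\|q\|_{L^2(0,T)}\leq Ce^{\mu T}\big(\|\psi_0\|_2+\|k\|_{L^2(0,T)}\big),
\]
where $C$ depends only on $N$, and $\log\mu=4\pi(\Lambda+|c_0|+K+1)$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:charge}, $(\log\partial_t)q_j=4\pi\big(f_j+(\K q)_j-c_0q_j-h_j\big)$ on $(-\infty,T)$, and $f,\K q\in L^2(0,T)$. Lemma \ref{lem:kato} gives $q\in L^2(0,T)$ and
\[
 (K+1)\|q\|_\mu\leq\|f\|_\mu+\|\one_{[0,T]}\K q\|_\mu+\|k\|_\mu.
\]
By \eqref{eq:K} it follows that $\|q\|_\mu\leq\|f\|_\mu+\|k\|_\mu$. The claim then follows from \eqref{eq:TE} and \eqref{eq:duhamel}.
\end{proof}

Proposition \ref{pro:stab} applies, with $k=0$, to the difference of two $L^2$-solutions in two situations. The first is when both charges are bounded, because $g$ is locally Lipschitz. The second is the defocusing case, where one can take $\Lambda=0$ because
\begin{equation}\label{eq:mono}
 \Re\big[\overline{(a-b)}\,(|a|^{2\sigma}a-|b|^{2\sigma}b)\big]\geq\tfrac12\big(|a|^{2\sigma}+|b|^{2\sigma}\big)|a-b|^2,\qquad a,b\in\C.
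\end{equation}
Indeed, the two sides of \eqref{eq:mono} differ by $\frac12(|a|^{2\sigma}-|b|^{2\sigma})(|a|^2-|b|^2)\geq0$.

\subsection{Well-posedness in the energy space and conservation laws}\label{sec:local}

Once uniqueness is known, we can follow the classical scheme based on compactness and time reversal \cite[Sect.~3.3]{C}. For its use with other concentrated nonlinearities see \cite{KK,CH}.

For $\la\geq\la_0$ we have $(Q\psi)^*M(\la)Q\psi\leq\|\psi\|_V^2+\la\|\psi\|_2^2$, and the lowest eigenvalue of $M(\la)$ diverges as $\la\to\infty$. Hence
\begin{equation}\label{eq:inf}
 |Q\psi|\leq\eta\|\psi\|_V+C_\eta\|\psi\|_2,\qquad\forall\eta>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:weak}]
\emph{Step 1: uniqueness.} A weak solution on a compact interval is bounded in $V$, say by $R$. Integrating \eqref{eq:weak} between $t'$ and $t$, and then choosing $\chi=\psi_t-\psi_{t'}$, we get
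\begin{equation}\label{eq:holder}
 \|\psi_t-\psi_{t'}\|_2^2\leq C(R)|t-t'|.
\end{equation}
So $\psi$ is an $L^2$-solution with bounded charge, and Proposition \ref{pro:stab} gives uniqueness.

\emph{Step 2: existence.} Let $\|\psi_0\|_V\leq R$. Choose increasing finite-dimensional subspaces $V_n\subset V$, containing $\psi_0$ and with dense union. Let $\psi^n_t\in V_n$ solve the system of ODEs given by \eqref{eq:weak} for $\chi\in V_n$, with $\psi_0^n=\psi_0$. The choices $\chi=\psi^n_t$ and $\chi=\partial_t\psi^n_t$ show that mass and energy are conserved. Hence $\psi^n$ is global, and it conserves
\[
 \widetilde E(\psi):=E(\psi)+\la_0\|\psi\|_2^2=\|\psi\|_V^2+W(Q\psi).
\]
As long as $|q^n(t)|\leq R+1$, this gives $\|\psi_t^n\|_V\leq R_1$, with $R_1$ depending only on $R$. Then \eqref{eq:holder} holds for $\psi^n$, and by \eqref{eq:inf}
\[
 |q^n(t)-q^n(0)|\leq2\eta R_1+C_\eta C(R_1)^{1/2}t^{1/2}.
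\]
Take $\eta=1/(8R_1)$. There is $T(R)>0$ such that the right side is at most $\frac12$ for $t\leq T(R)$. Since $|q^n(0)|\leq R$, a continuity argument shows that these bounds hold on $[0,T(R)]$ for all $n$.

By the Arzel\`a--Ascoli theorem for the weak topology, a subsequence satisfies $\psi^n_t\rightharpoonup\psi_t$ in $V$ for every $t\leq T(R)$. In particular $q^n(t)\to q(t)$. The limit is bounded in $V$ and satisfies \eqref{eq:holder}, so it is weakly continuous in $V$. By dominated convergence in the integrated form of \eqref{eq:weak}, it is a weak solution. By weak lower semicontinuity, $\widetilde E(\psi_t)\leq\widetilde E(\psi_0)$.

\emph{Step 3: conservation laws and continuity.} Let $\psi$ be any weak solution bounded by $R$ in $V$. Apply Step 2 forward and backward from a time $t_0$. By uniqueness, $\widetilde E(\psi_t)\leq\widetilde E(\psi_{t_0})$ whenever $|t-t_0|\leq T(R)$. Exchanging $t$ and $t_0$, we see that $\widetilde E(\psi_t)$ is constant.

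Since $q$ is continuous, so is $\|\psi_t\|_V$, and weak continuity becomes $\psi\in C([0,T];V)$. Then \eqref{eq:weak} gives $\psi\in C^1([0,T];V^*)$, and
\[
 \frac{\dd}{\dd t}\|\psi_t\|_2^2=2\Im\big(\F[\psi_t,\psi_t]+q^*g(q)\big)=0.
\]
This proves (i) and (ii).

Suppose that $T_*<\infty$ and that $q(t_n)$ is bounded along a sequence $t_n\to T_*$. Then $\psi_{t_n}$ is bounded in $V$, and Step 2 extends the solution beyond $T_*$, which is impossible. In the defocusing case $|q(t)|^2\leq\widetilde E(\psi_0)$ for all $t$. This proves (iii).

\emph{Step 4: continuous dependence.} Let $R=1+\sup_{t\leq T}\|\psi_t\|_V$. For large $n$, the solutions $\psi^n$ exist and are uniformly bounded in $V$ on $J=[0,\min\{T,T(R)\}]$. By Proposition \ref{pro:stab}, $\psi^n\to\psi$ in $C(J;L^2)$. By \eqref{eq:inf}, $q^n\to q$ uniformly on $J$.

If $t_n\to t$ in $J$, then $\psi^n_{t_n}\rightharpoonup\psi_t$ in $V$, and the norms converge by the conservation of $\widetilde E$. Hence $\psi^n_{t_n}\to\psi_t$ in $V$, so that $\psi^n\to\psi$ in $C(J;V)$. Finitely many repetitions cover $[0,T]$.
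\end{proof}

\subsection{Strong solutions}

\begin{proof}[Proof of Theorem \ref{teo:strong}]
We first show that $\psi$ is differentiable at $t=0$. Let $\alpha=\mathrm{diag}(\beta_j|q_j(0)|^{2\sigma_j})$, so that $\psi_0$ belongs to the domain of $H_\alpha$. Put $u_t=e^{-itH_\alpha}\psi_0$ and $a(t)=Qu_t$. The triple $(u,a,\alpha a)$ is admissible. Proposition \ref{pro:stab}, applied to its time increments, gives
\[
 \|a(\cdot+\ep)-a\|_{L^2(0,1)}\leq C\|u_\ep-u_0\|_2\leq C\ep.
\]
Hence $a\in H^1(0,1)$, and $|a(t)-a(0)|=o(t^{1/2})$ as $t\to0$. The function $g(a)-\alpha a$ vanishes at $t=0$ and is bounded by $C|a-a(0)|$, so its norm in $L^2(0,\ep)$ is $o(\ep)$.

Apply Proposition \ref{pro:stab} on $[0,\ep]$ to the triple $(\psi-u,\,q-a,\,g(q)-\alpha a)$, with $k_j=|g_j(a)-\alpha_ja_j|$. We obtain $\|\psi_\ep-u_\ep\|_2=o(\ep)$, and therefore
\[
 \ep^{-1}(\psi_\ep-\psi_0)\to-iA\psi_0\quad\text{in }L^2.
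\]

Now let $T<T'<T_*$. Proposition \ref{pro:stab}, applied to $\psi_{t+\ep}-\psi_t$, gives $\|q(\cdot+\ep)-q\|_{L^2(0,T')}\leq C\ep$ for small $\ep$. So $q\in H^1(0,T')$, and its difference quotients converge to $\dot q$ in $L^2(0,T)$. By \eqref{eq:duhamel} and \eqref{eq:TE},
\[
 \ep^{-1}(\psi_{t+\ep}-\psi_t)\to U_0(t)\big(-iA\psi_0+\E(\one_{[0,t]}\dot q)\big)\quad\text{in }C([0,T];L^2).
\]
Thus $\psi\in C^1([0,T];L^2)$, and the triple $(\dot\psi,\dot q,Dg(q)\dot q)$ is admissible.

Taking $\chi\in H^1$ in \eqref{eq:weak}, we find that the regular part of $\psi_t$ is
\begin{equation}\label{eq:reg}
 \phi_{1,t}=R_1(i\dot\psi_t+\psi_t).
\end{equation}
Hence $\psi\in C([0,T];\Dmax)$ and $i\dot\psi_t=A\psi_t$. Then \eqref{eq:weak} and the complex conjugate of \eqref{eq:green} give $B\psi_t=g(q(t))$.

Finally, let $\psi_0^n\to\psi_0$ in $\Dmax$, with $\psi_0^n\in\Dnl$. Then $\dot\psi^n_0\to\dot\psi_0$ in $L^2$, and $q^n\to q$ uniformly by Theorem \ref{teo:weak}. Apply Proposition \ref{pro:stab} to $\dot\psi^n-\dot\psi$, with $k_j=|(Dg(q^n)-Dg(q))\dot q|$. Since $k_j\to0$ in $L^2(0,T)$, we get $\dot\psi^n\to\dot\psi$ in $C([0,T];L^2)$. By \eqref{eq:reg}, $\psi^n\to\psi$ in $C([0,T];\Dmax)$.
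\end{proof}

\subsection{Global well-posedness below the energy space}\label{sec:L2}

\begin{proof}[Proof of Theorem \ref{teo:L2}]
Uniqueness and \eqref{eq:lip} follow from Proposition \ref{pro:stab} and \eqref{eq:mono}.

To prove existence, take $\psi_0^n\in V$ with $\psi_0^n\to\psi_0$ in $L^2$, and let $\psi^n$ be the global weak solutions. By Proposition \ref{pro:stab}, $\psi^n\to\psi$ in $C([0,T];L^2)$ and $q^n\to q$ in $L^2(0,T)$, for every $T$. Each $q^n$ is bounded on $\R^+$, so \eqref{eq:coercive} applies and gives
\[
 \sum_j\beta_j\int_0^\infty\dd t\,e^{-2\mu_0t}|q_j^n|^{2\sigma_j+2}\leq2\pi\|\T\psi_0^n\|_{L^2(\R)}^2\leq C.
\]
Thus $g(q^n)$ is bounded in $L^r(0,T)$ for some $r>1$. It converges in measure to $g(q)$, hence also in $L^1(0,T)$. We can pass to the limit in \eqref{eq:veryweak} and in the conservation of mass.

For $0<s<1$ we use nonlinear interpolation, in the spirit of \cite{Ta,BS}. Let $\Pi_0$ and $\Pi_k$, $k\geq1$, be the Fourier projections onto $|p|\leq1$ and $2^{k-1}<|p|\leq2^k$. Since $\widehat{G_1}(p)=O(p^{-2})$, we have $\|\Pi_kv\|_2\leq C2^{-k}\|v\|_V$. A datum $u\in H^1$ has zero charge, so the conservation of $\widetilde E$ gives the linear bound $\|S(t)u\|_V\leq C\|u\|_{H^1}$.

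Take $u=\sum_{l\leq k}\Pi_l\psi_0$ and use \eqref{eq:lip}. For $t\leq T$ and $\theta=\min\{s,1-s\}$ we obtain
\[
 2^{ks}\|\Pi_kS(t)\psi_0\|_2\leq C_T2^{ks}\big(\|\psi_0-u\|_2+2^{-k}\|u\|_{H^1}\big)\leq C_T\sum_{l\geq0}2^{-\theta|k-l|}\,2^{ls}\|\Pi_l\psi_0\|_2.
\]
By Young's inequality, $S(t)\psi_0$ is bounded in $H^s$. Moreover its high frequency tails are small in $H^s$, uniformly for $t\leq T$ and for $\psi_0$ in a compact subset of $H^s$. Together with the continuity in $L^2$, this gives continuity in $H^s$, both in time and with respect to the datum.
\end{proof}

\subsection{Initial data with a prescribed charge}\label{sec:data}

The trace $\T\psi_0$ contains only positive frequencies, so the source of the charge equation cannot be chosen freely. The next lemma provides a large class of sources that do occur. Fix $\omega_0>0$, and let $\HH$ be the space of functions $a\in H^{1/4}(\R;\C^N)$ of the form
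\[
 a(t)=\int_{\omega_0}^\infty\dd\omega\,e^{-i\omega t}\check a(\omega).
\]

\begin{lem}\label{lem:data}
There is a linear map $\Psi:\HH\times\HH\to L^2(\R^2)$ such that
\begin{equation}\label{eq:prescribed}
 \one_+\T\Psi(a,b)=\LL(\one_+a)+\one_+b.
\end{equation}
For all real $s,\nu$ with $s<2\nu$, it satisfies
\begin{equation}\label{eq:Psi}
 \|\Psi(a,b)\|_{H^s}\leq C\big(\|\one_-a\|_{H^\nu}+\|a\|_{H^\nu}+\|b\|_{H^\nu}\big),\qquad C=C(s,\nu,\omega_0).
\end{equation}
\end{lem}

\begin{proof}
We first construct a right inverse of $\T$. Consider the Gram matrix
\[
 \mathbb J_{jk}(\omega):=\big\langle e^{ip\cdot(y_j-y_k)}\big\rangle(\sqrt\omega)=J_0(\sqrt\omega|y_j-y_k|).
\]
It tends to the identity as $\omega\to\infty$, and it is positive definite for every $\omega>0$. To see the latter, suppose that
\[
 \sum_k\zeta_k\exp\big(-i\sqrt\omega\,y_k\cdot(\cos\vartheta,\sin\vartheta)\big)=0
\]
for all real $\vartheta$, and hence for all complex $\vartheta$. For $\vartheta=\vartheta_0+i\varrho$, the $k$-th exponential has modulus $\exp\big(\sqrt\omega\,\sinh\varrho\;y_k\cdot(-\sin\vartheta_0,\cos\vartheta_0)\big)$. For generic $\vartheta_0$ these have distinct growth rates as $\varrho\to\infty$, so $\zeta=0$.

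Thus $\mathbb J^{-1}$ is bounded on $[\omega_0,\infty)$. The formula
\[
 \widehat{\mathcal Rv}(p):=2\sum_ke^{-ip\cdot y_k}\big(\mathbb J(p^2)^{-1}\check v(p^2)\big)_k
\]
defines an operator with $\T\mathcal Rv=v$ and $\|\mathcal Rv\|_{H^{2\nu}}\leq C\|v\|_{H^\nu}$, for $v$ with frequencies in $[\omega_0,\infty)$.

Next, let $\mathcal Ma$ be obtained by multiplying $\check a(\omega)$ by $M(-\omega-i0)$. This matrix is $O(\log(2+\omega))$ on $[\omega_0,\infty)$. We claim that
\begin{equation}\label{eq:past}
 \LL(\one_+a)=\one_+\big(\mathcal Ma+\T\E(\one_-a)\big).
\end{equation}
Both sides are continuous from $\HH$ to the distributions, so we may assume that $\check a\in C_c^\infty(\omega_0,\infty)$. Let $\la'=-\omega-i\ep$ with $\ep>0$, and let $v(t)=e^{i\la't}\zeta$. A direct computation gives $\E(\one_-v)=\G_{\la'}\zeta$. For $\Re z>\ep$ and $\la=-iz$ we also have $\widetilde v(z)=-i\zeta/(\la-\la')$. By \eqref{eq:res}, the Laplace transform of $\one_+\T\G_{\la'}\zeta$ is $(M(\la)-M(\la'))\widetilde v$. Therefore
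\[
 \LL(\one_+v)=\one_+\big(M(\la')v+\T\E(\one_-v)\big).
\]
Take $\zeta=\check a(\omega)$ and integrate in $\omega$, so that $v$ is replaced by $e^{\ep t}a(t)$. Letting $\ep\to0$ gives \eqref{eq:past}.

The map $\Psi(a,b):=\E(\one_-a)+\mathcal R(\mathcal Ma+b)$ has the required properties, by \eqref{eq:past} and \eqref{eq:TE}.
\end{proof}

\subsection{Ill-posedness in the defocusing case}\label{sec:neg}

The idea is to add to the datum a wave of high frequency which produces large charges. The effective couplings $\beta_j|q_j|^{2\sigma_j}$ are then large, and large coupling corresponds to the free Laplacian.

\begin{proof}[Proof of Theorem \ref{teo:neg}]
By density and a diagonal argument we may assume that $\psi_0\in H^1$, and then that $-1<s<0$. Fix $\nu\in(s/2,0)$ and $\omega_0=1$. Let $F(t)=\int\dd\omega\,e^{-i\omega t}\varphi(\omega)$, where $0\neq\varphi\in C_c^\infty(1,2)$ has zero integral. Then $F$ is a real analytic Schwartz function, $F(0)=0$, and $F\neq0$ a.e. Put
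\[
 a^n(t):=\kappa_ne^{-int}F(t)\,(1,\dots,1).
\]
The Laplace transform of $\one_+g_j(a^n)$ is $\beta_j\kappa_n^{2\sigma_j+1}$ times the translate by $n$ of a fixed function, which is square integrable on $\Re z=\mu_0$. If $\kappa_n$ were constant, dominated convergence would give $\|\one_+g(a^n)\|_-\to0$. We can therefore choose $\kappa_n\to\infty$ so slowly that
\[
 \|\one_+g(a^n)\|_-\to0,\qquad\|a^n\|_{H^\nu}\leq C\kappa_nn^\nu\to0.
\]

Let $u^n=\Psi(a^n,0)$ and $\psi_0^n=\psi_0+u^n$. Since $F(0)=0$, we have $\one_-a^n\in H^1(\R)$, so $u^n\in H^1$ by \eqref{eq:Psi}. Since $-\frac12<\nu<0$, \eqref{eq:Psi} also gives $u^n\to0$ in $H^s$.

Let $q^n$ be the charge of $S(t)\psi_0^n$, which is bounded on $\R^+$. Put $w^n=q^n-\one_+a^n$ and $f=\one_+\T\psi_0$. By \eqref{eq:charge} and \eqref{eq:prescribed},
\[
 \LL w^n+\big[g(q^n)-\one_+g(a^n)\big]=f-\one_+g(a^n).
\]
From \eqref{eq:coercive} and \eqref{eq:mono} we obtain
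\[
 \frac1{8\pi}\|w^n\|_+^2+\sum_j\frac{\beta_j}2\kappa_n^{2\sigma_j}\big\||F|^{\sigma_j}w_j^n\big\|_{\mu_0}^2\leq|(w^n,f)_{\mu_0}|+\|\one_+g(a^n)\|_-\|w^n\|_+.
\]
Hence $\|w^n\|_+$ is bounded, and $|F|^{\sigma_j}w^n_j\to0$ in $L^2_{\mu_0}$. As $F\neq0$ a.e., it follows that $w^n\rightharpoonup0$ in $L^2_{\mu_0}$. The right side of the inequality then tends to zero, so $w^n\to0$ in $L^2(0,T)$. Finally, by \eqref{eq:duhamel} and \eqref{eq:TE},
\[
 \sup_{t\leq T}\|S(t)\psi_0^n-U_0(t)\psi_0\|_{H^s}\leq\|u^n\|_{H^s}+C\|a^n\|_{H^\nu}+C\|w^n\|_{L^2(0,T)}\to0.\qedhere
\]
\end{proof}

\subsection{Non-uniqueness in the focusing case}\label{sec:foc}

We set $d_j:=1/(2\sigma_j)$ and $D_\varrho v:=v-v(\cdot-\varrho)$. Recall that a bound $\|v\|_2+\sup_{0<\varrho<1/4}\varrho^{-\nu'}\|D_\varrho v\|_2\leq C$ implies a bound for $v$ in $H^\nu(\R)$ for every $\nu<\nu'$. We begin with some elementary estimates.

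\begin{lem}\label{lem:elem}
Let $m\geq0$.
\begin{enumerate}[(i)]
\item For $0<t\leq\frac14$ we have $\int_0^t\dd\tau\,\I(t-\tau)|\log\tau|^m\leq C|\log t|^{m-1}$.
\item The operator $w\mapsto\I*(|\log t|\,w)$ is bounded on $L^2(0,\frac14)$.
\item If $|v|+|tv'|\leq|\log t|^m$ on $(0,\frac14]$, then $\big|(\log\partial_t)(\one_+v)-|\log t|\,v\big|\leq C|\log t|^m$ there.
\item If $|\theta|<\frac12$ and $|v|+|tv'|\leq|t|^\theta(1+|t|)^{-1}$ on $\R\setminus\{0\}$, then $\|\one_\pm v\|_{H^\nu}\leq C$ for every $\nu<\theta+\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
On $(0,\frac14]$ we have $0<\I(t)\leq C/(t\log^2t)$, by the asymptotics of $\I$ at zero (see \cite[Sect.~18.3]{E} and \cite[Sect.~2.1]{CCT}). Hence $\int_0^t\I\leq C/|\log t|$. Splitting the integral at $\tau=t/2$ gives (i). The same splitting gives
\[
 \int_0^t\dd\tau\,\I(t-\tau)|\log\tau|\,\tau^{-1/2}\leq Ct^{-1/2}.
\]
We also have
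\[
 \int_\tau^{1/4}\dd t\,\I(t-\tau)\,t^{-1/2}\leq\tau^{-1/2}\int_0^\tau\dd u\,\I(u)+\int_\tau^{1/4}\dd u\,\I(u)u^{-1/2}\leq\frac{C\tau^{-1/2}}{|\log\tau|}.
\]
So (ii) follows from Schur's test.

Since $z^{-1}\log z$ is the Laplace transform of $-\gamma-\log t$, we have
\begin{align*}
 (\log\partial_t)(\one_+v)(t)&=-\frac{\dd}{\dd t}\Big[t\int_0^1\dd x\,\big(\gamma+\log t+\log(1-x)\big)v(xt)\Big]\\
 &=-(\gamma+\log t)v(t)-\int_0^1\dd x\,\Big[v(xt)+\log(1-x)\big(v(xt)+xt\,v'(xt)\big)\Big].
\end{align*}
Together with $|\log(xt)|\leq|\log t|(1+|\log x|)$, this gives (iii).

For (iv), use the bound on $v$ in the region $|t|\leq2\varrho$ and the bound on $v'$ in the region $|t|>2\varrho$. This gives $\|D_\varrho(\one_\pm v)\|_2\leq C\varrho^{\theta+1/2}$.
\end{proof}

The next proposition produces the small root of the charge equation.

\begin{pro}[Solutions with small charge]\label{pro:small}
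Let $\mathcal B\subset H^1$ be bounded in $H^s$ for every $s<1$. Assume that, uniformly for $\psi_0\in\mathcal B$,
\begin{equation}\label{eq:source}
 |(\T\psi_0)_j(t)|\leq C\big(|\log t|^{d_j}+|\log t|\big)\qquad\text{for a.e. }t\in(0,\tfrac14),\quad j=1,\dots,N.
\end{equation}
Then for every sufficiently small $\delta>0$ there is $T>0$ such that all weak solutions with data in $\mathcal B$ exist on $[0,T]$ and satisfy
\begin{equation}\label{eq:small}
 |q_j(t)|\leq\delta|\log t|^{d_j},\qquad0<t\leq T,\quad j=1,\dots,N.
\end{equation}
Moreover, the functions $\one_{[0,T]}q$ are uniformly bounded in $H^\nu(\R)$ for every $\nu<\frac12$.
\end{pro}

\begin{proof}
Let $\delta\leq1$ and $T\leq\frac14$. Suppose that \eqref{eq:small} holds on $(0,T']$, where $T'\leq T$ and $T'<T_*$. This is true for some $T'>0$, since $q$ is continuous. The constants below do not depend on $\psi_0\in\mathcal B$, $\delta$, $T$ or $T'$. Only those denoted by $C_\nu$ depend on $\nu\in(0,\frac12)$.

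We first bound $q$ in $H^\nu$. Let $0<\varrho<\frac14$. By \eqref{eq:volterra}, on $(0,T')$,
\[
 D_\varrho q=4\pi\,\I*\big(D_\varrho f+\K D_\varrho q-c_0D_\varrho q-D_\varrho g(q)\big).
\]
We estimate the terms in turn.
\begin{itemize}
\item By \eqref{eq:TE}, $f=\one_+\T\psi_0$ is bounded in $H^\nu$, so $\|D_\varrho f\|_2\leq C_\nu\varrho^\nu$.
\item On $L^2(0,T')$ the operator $\K$ is bounded, and the convolution with $\I$ has norm at most $C/|\log T|$.
\item For $t<\varrho$ we have $|D_\varrho g_j(q)|\leq C|\log t|^{1+d_j}$, which contributes at most $C_\nu\varrho^\nu$.
\item For $t>\varrho$ we have $|D_\varrho g_j(q)|\leq C\delta^{2\sigma_j}|\log(t-\varrho)|\,|D_\varrho q_j|$, and we apply Lemma \ref{lem:elem}(ii) translated by $\varrho$.
\end{itemize}
Altogether,
\[
 \|D_\varrho q\|_{L^2(0,T')}\leq C_\nu\varrho^\nu+C\Big(\frac1{|\log T|}+\max_j\delta^{2\sigma_j}\Big)\|D_\varrho q\|_{L^2(0,T')}.
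\]
For small $\delta$ and $T$ the last term can be absorbed. By \eqref{eq:small}, the $L^2$ norm of $q$ on any subinterval of $(0,T')$ of length at most $\varrho$ is at most $C_\nu\varrho^\nu$. Hence $\|D_\varrho(\one_{[0,T']}q)\|_2\leq C_\nu\varrho^\nu$ for every $\nu<\frac12$, and so
\[
 \|\one_{[0,T']}q\|_{H^\nu}\leq C_\nu,\qquad\forall\nu<\tfrac12.
\]
In particular $|\K q|\leq C$ on $(0,T')$, by \eqref{eq:K} and causality.

Now \eqref{eq:volterra}, \eqref{eq:source} and Lemma \ref{lem:elem}(i) give, on $(0,T']$,
\[
 |q_j(t)|\leq C\big(|\log T|^{-1}+|\log T|^{-d_j}+\delta^{1+2\sigma_j}\big)|\log t|^{d_j}.
\]
Choosing first $\delta$ and then $T$ small, the right side is at most $\frac\delta2|\log t|^{d_j}$. A continuity argument and Theorem \ref{teo:weak}(iii) show that $T_*>T$ and that we can take $T'=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:foc}]
Say that $\beta_1<0$. Fix $u$ with $\widehat u\in C_c^\infty(\R^2\setminus\{0\})$ and $u(y_j)\neq0$ for all $j$. Such functions are dense in every $H^s$. We construct data with properties (i) and (ii) arbitrarily close to $u$.

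Put $F=\T u$, and choose $\omega_0>0$ such that $\check F\in C_c^\infty(\omega_0,\infty)$. Then $F$ extends to an entire function of the time variable $\tau$, and $F_j(0)\neq0$. For $\Im\tau\leq0$, both $F$ and $F'$ are bounded by $C_n(1+|\tau|)^{-n}e^{\omega_0\Im\tau}$, for every $n$.

\emph{Step 1: a singular charge.} Let $\eta\geq1$, and let $0<r<\frac14$ be small. On $\Omega:=\{\Im\tau\leq0\}\setminus\{0\}$, with the square root positive on $\R^+$, define
\[
 \ell_1(\tau):=\eta+2\log\Big(1+\frac{\sqrt r}{\sqrt\tau}\Big),\qquad\ell_j(\tau):=\eta\quad(j\geq2).
\]
Since $\Re(1/\sqrt\tau)\geq0$ on $\Omega$, we have $\Re\ell_j\geq\eta$ and $|\tau\ell_j'|\leq1$. Moreover $\ell_j$ is positive on $\R^+$, and
\begin{equation}\label{eq:ell}
 \ell_1(t)=|\log t|+\eta+2\log(\sqrt t+\sqrt r),\qquad0<t<1.
\end{equation}

Fix a real function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[0,1]$. Put $\kappa_j:=(4\pi)^{-1}\eta^{1+d_j}(4\pi|\beta_j|)^{-d_j}$ and
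\[
 \varphi_j(t):=\chi(t)\log\frac{\kappa_j}{|F_j(rt)|},\qquad\Theta_j(\tau):=\frac1{i\pi}\int_\R\dd t\,\frac{\varphi_j(t)}{\tau-t}\quad(\Im\tau<0).
\]
For fixed $\eta$ and small $r$, the functions $\varphi_j$ are smooth, with derivatives bounded uniformly in $r$. Hence $\Theta_j$ is smooth up to the real axis, where $\Re\Theta_j=\varphi_j$. Moreover $|\Theta_j|+|\tau\Theta_j'|\leq C(1+|\tau|)^{-1}$, uniformly in $r$. Define
\[
 b_j(\tau):=\Big(\frac{\ell_j(\tau)}\eta\Big)^{1+d_j}F_j(\tau)\,e^{\Theta_j(\tau/r)},\qquad a_j(\tau):=4\pi\operatorname{sgn}(\beta_j)\,\frac{b_j(\tau)}{\ell_j(\tau)}.
\]
For $0<t\leq r$ we have $|F_j(t)e^{\Theta_j(t/r)}|=\kappa_j$. Therefore
\begin{equation}\label{eq:exact}
 |a_j(t)|=\Big(\frac{\ell_j(t)}{4\pi|\beta_j|}\Big)^{d_j},\qquad g(a(t))=b(t),\qquad0<t\leq r.
\end{equation}

Each of the functions $v=a_j,b_j$ is holomorphic in the open lower half-plane. On $\Omega$ it satisfies, uniformly in $r$,
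\begin{equation}\label{eq:symbol}
 |v(\tau)|+|\tau v'(\tau)|\leq C_\eta\big(1+\log^+(1/|\tau|)\big)^{1+d_1}(1+|\tau|)^{-2}e^{\omega_0\Im\tau}.
\end{equation}
By Lemma \ref{lem:elem}(iv), $\one_\pm a$ and $\one_\pm b$ are bounded in $H^\nu$ for every $\nu<\frac12$. By the Paley--Wiener theorem, $a,b\in\HH$. We set
\[
 \psi_0:=u+\Psi(a,b-F)\in\bigcap_{s<1}H^s.
\]

As $r\to0$ with $\eta$ fixed, $b\to F$ and $a_j\to4\pi\operatorname{sgn}(\beta_j)F_j/\eta$ pointwise on $\R\setminus\{0\}$. By \eqref{eq:symbol} the convergence holds in $L^2$, and by interpolation in $H^\nu$ for every $\nu<\frac12$. So \eqref{eq:Psi} gives
\[
 \limsup_{r\to0}\|\psi_0-u\|_{H^s}\leq C(u,s)/\eta,\qquad s<1.
\]
Hence the set $\mathcal N$ of all the data $\psi_0$ obtained in this way is dense in every $H^s$, $s<1$. From now on $\eta$ and $r$ are fixed.

\emph{Step 2: two regularizations of the datum.} For $0<\ep<1$ let
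\[
 m_\ep(\tau):=\frac{\sqrt\tau}{\ep+\sqrt\tau}.
\]
This function is positive on $\R^+$ and tends to $1$ pointwise as $\ep\to0$. On $\Omega$ it satisfies $\Re m_\ep>0$, $|m_\ep|\leq\min\{1,|\tau|^{1/2}/\ep\}$ and $|\tau m_\ep'|\leq|m_\ep|$. Put
\[
 a^\ep:=m_\ep a,\qquad b_j^{+,\ep}:=m_\ep^{1+2\sigma_j}b_j,\qquad b^{-,\ep}:=m_\ep b,\qquad\psi_0^{\pm,\ep}:=u+\Psi(a^\ep,b^{\pm,\ep}-F).
\]
The functions $a^\ep$ and $b^{\pm,\ep}$ satisfy \eqref{eq:symbol} uniformly in $\ep$. So they belong to $\HH$, and they converge to $a$ and $b$ in $H^\nu$ for every $\nu<\frac12$. It follows that both families $\psi_0^{\pm,\ep}$ are bounded in $H^s$ and converge to $\psi_0$ in $H^s$, for every $s<1$.

For fixed $\ep$, Lemma \ref{lem:elem}(iv) applies to $a^\ep$ and $b^{\pm,\ep}$ with $\theta=\frac14$. So $\psi_0^{\pm,\ep}\in H^1$, by \eqref{eq:Psi}. Let $\psi^{\pm,\ep}$ be the corresponding weak solutions and $q^{\pm,\ep}$ their charges. By \eqref{eq:prescribed},
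\begin{equation}\label{eq:traces}
 \one_+\T\psi_0^{\pm,\ep}=\LL(\one_+a^\ep)+\one_+b^{\pm,\ep}.
\end{equation}

\emph{Step 3: the large root.} On $(0,r]$ the function $a^\ep$ is bounded, and $g(a^\ep)=b^{+,\ep}$ by \eqref{eq:exact}. By \eqref{eq:traces} and Lemma \ref{lem:charge}, formula \eqref{eq:duhamel} with $q=a^\ep$ defines an $L^2$-solution on $[0,r]$ with datum $\psi_0^{+,\ep}$. Its charge is bounded, so by Proposition \ref{pro:stab} it coincides with $\psi^{+,\ep}$ as long as both exist. By Theorem \ref{teo:weak}(iii), $\psi^{+,\ep}$ exists on all of $[0,r]$, and $q^{+,\ep}=a^\ep$ there.

\emph{Step 4: the small root.} We check \eqref{eq:source} for the data $\psi_0^{-,\ep}$, using \eqref{eq:traces}. All bounds in this step are on $(0,\frac14)$ and uniform in $\ep$. The term $\K(\one_+a^\ep)$ is bounded, by \eqref{eq:K}.

For $j\geq2$, the functions $a^\ep_j$, $t\partial_ta_j^\ep$ and $b_j^{-,\ep}$ are bounded. So $(\T\psi_0^{-,\ep})_j=O(|\log t|)$, by Lemma \ref{lem:elem}(iii).

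For $j=1$ we have $|a_1^\ep|+|t\partial_ta_1^\ep|\leq C|\log t|^{d_1}$. Since $\beta_1<0$, we also have $b_1^{-,\ep}=-\ell_1a_1^\ep/(4\pi)$. By Lemma \ref{lem:elem}(iii) and \eqref{eq:ell}, the leading terms cancel:
\[
 (\T\psi_0^{-,\ep})_1(t)=\frac{|\log t|-\ell_1(t)}{4\pi}\,a_1^\ep(t)+O(|\log t|^{d_1})=O(|\log t|^{d_1}).
\]
Thus Proposition \ref{pro:small} applies. We use it with $\delta<(4\pi|\beta_1|)^{-d_1}$, and we may take $T\leq r$.

\emph{Step 5: passage to the limit.} For both signs, $\one_{[0,T]}q^{\pm,\ep}$ is bounded in $H^\nu(\R)$ for every $\nu<\frac12$, and $|q_j^{\pm,\ep}(t)|\leq C|\log t|^{d_j}$ on $(0,T]$. By Rellich's theorem, along a sequence $\ep\to0$ these functions converge to limits $q^\pm$, a.e.\ and in every $H^\nu(\R)$ with $\nu<\frac12$. By dominated convergence, $g(q^{\pm,\ep})\to g(q^\pm)$ in $L^1(0,T)$.

By \eqref{eq:duhamel}, \eqref{eq:TE} and the uniform boundedness of the multipliers $\one_{[0,t]}$ on $H^\nu$, the solutions $\psi^{\pm,\ep}$ converge in $C([0,T];H^s)$ for every $s<1$. Passing to the limit in \eqref{eq:veryweak}, we see that the limits $\psi^\pm$ are $L^2$-solutions with datum $\psi_0$ and charges $q^\pm$. This proves (ii).

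Finally, $q^+=a$ on $(0,T)$, so by \eqref{eq:exact} and \eqref{eq:ell}
\[
 \lim_{t\to0}\frac{|q_1^+(t)|}{|\log t|^{d_1}}=(4\pi|\beta_1|)^{-d_1}>\delta.
\]
On the other hand, $|q_1^-(t)|\leq\delta|\log t|^{d_1}$ a.e. Since a solution determines its charge, (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Theorem \ref{teo:L2} shows that (i) implies (ii). Conversely, assume (ii).

If the problem is focusing, pick $\psi_0\in\mathcal N\cap\mathcal O$. By Theorem \ref{teo:foc}(ii), $\psi_t^+=\Phi_t(\psi_0)=\psi_t^-$ for all small $t$. This contradicts Theorem \ref{teo:foc}(i).

If the problem is defocusing and $s<0$, pick a Schwartz function $\psi_0\in\mathcal O$ with $\psi_0(y_1)\neq0$. By Theorem \ref{teo:neg}, the weak solution with datum $\psi_0$ equals $U_0(t)\psi_0$ on $[0,T]$. Its charge is then zero, and \eqref{eq:charge} gives $\T\psi_0=0$ on $(0,T)$. This contradicts $\psi_0(y_1)\neq0$.
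\end{proof}

\end{document}
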